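\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Pos}{P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\aux}{aux}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{Non-negative polynomials on curves of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

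\begin{document}

\subjclass[2020]{Primary 14P05, 14H40; Secondary 52A20, 90C22}

\begin{abstract}
We determine, up to a factor of about two, how far the convex hull of a real curve of genus $g$ is from being a spectrahedron. For a smooth curve embedded by a complete linear system of degree $d$, the convex hull is the projection of a spectrahedron with $2g$ auxiliary variables. For large $d$ at least $g-1$ are needed, whatever the size of the matrices, and even if hyperbolicity cones are allowed. The upper bound comes from writing all non-negative sections as sums of squares with poles in one fixed divisor of degree $2g$. We also give a representation with $O(g)$ auxiliary variables and one matrix of the asymptotically optimal size $\frac d2+O(g)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, projective and geometrically irreducible curve of genus $g$ over $\R$ with $X(\R)\neq\emptyset$. For a line bundle $L$ on $X$ let $\Pos(X,L)\subseteq H^0(X,L\otimes L)$ be the cone of sections that are non-negative on $X(\R)$. The dual cone governs the truncated moment problem on $X$, and its affine slices are convex hulls of the curve. In genus zero every non-negative section is a sum of squares and the dual cone is described by a Hankel matrix; this is the one-dimensional case of \cite{BSV16}. Kummer and Zalar \cite{KZ} showed that in genus one, singular curves included, the dual cone is still a spectrahedron. In arbitrary genus Scheiderer \cite{Sch18} proved that it is a projection of a spectrahedron. His proof gives no bounds, and he asked for a quantitative version. In this paper we show how the genus controls the complexity of such a description.

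Given a convex set $K\subseteq\R^n$ with non-empty interior, consider all representations
\begin{equation}\label{eq:lift}
 K=\{x\in\R^n\mid \exists\, y\in\R^m\colon A(x,y)\succeq0\},
\end{equation}
where $A$ is a real symmetric matrix with affine linear entries. Let $\aux(K)$ be the least possible number $m$ of auxiliary variables and $\size(K)$ the least possible size of $A$. Thus $\aux(K)=0$ means that $K$ is a spectrahedron. Our main result is that the first invariant grows linearly with the genus and does not grow with the degree.

\begin{thm}\label{thm:main}
Let $X\subseteq\pp^n$ be embedded by a complete linear system of degree $d$. Let $H$ be a real hyperplane that misses $X(\R)$, and let $K$ be the convex hull of $X(\R)$ in $\R^n=(\pp^n\smallsetminus H)(\R)$.
\begin{enumerate}
 \item We have $\aux(K)\leq 2g$.
 \item There is a number $d_0$, depending only on the abstract curve $X$, such that $\aux(K)\geq g-1$ for $d\geq d_0$. More generally, if $d\geq d_0$ and $K$ is an affine image of a rigidly convex set in $\R^N$, then $N\geq n+g-1$.
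\end{enumerate}
\end{thm}

Rigidly convex sets are the affine slices of hyperbolicity cones, and they include spectrahedra. Part (2) puts no restriction on the size of $A$. The usual lower bounds for semidefinite representations, such as \cite{GPT,Ave}, concern that size. For the number of variables we know only of the logarithmic bounds that can be extracted from error bounds \cite{Stu}. Our proof looks at a hyperplane that is tangent to $X$ at $\frac d2$ real points. The tangent lines at these points satisfy $g$ linear relations, one for each holomorphic differential, and we show that at most one relation survives in a lift. This also explains why genus one is special.

Part (1) rests on the following extension of \cite[Theorem 1.2]{KZ} to all genera, in which the squares are allowed to have poles. We call a symmetric morphism $\varphi\colon\cG\otimes\cG\to\cO_X(\Delta)$ \emph{positive semi-definite} if $\varphi(u\otimes u)$ is non-negative at real points for every local section $u$.

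\begin{thm}\label{thm:sos}
There are an effective divisor $\Delta$ of degree $2g$ without real points, a vector bundle $\cG$ on $X$ and a positive semi-definite morphism $\varphi\colon\cG\otimes\cG\to\cO_X(\Delta)$ with the following property. For every line bundle $L$, a section $f\in H^0(X,L\otimes L)$ lies in $\Pos(X,L)$ if and only if
\begin{equation*}
 f=\varphi(u_0\otimes u_0+\cdots+u_g\otimes u_g)\qquad\text{for some } u_0,\ldots,u_g\in H^0(X,L\otimes\cG).
\end{equation*}
\end{thm}

The divisor $\Delta$ is a denominator that works for all $f$ and all $L$ at once. By Theorem \ref{thm:main}(2), no divisor of degree less than $g-1$ has this property. Blekherman, Smith and Velasco \cite{BSV19} proved sharp degree bounds for denominators on curves. Their denominator depends on $f$, so it does not give a semidefinite representation of the cone.

We have no bound on the rank of $\cG$. A second construction uses slightly more variables and gives matrices of nearly optimal size.

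\begin{thm}\label{thm:size}
Let $K$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
 \item There is a representation \eqref{eq:lift} with $m\leq4g$ in which $A$ consists of two diagonal blocks of size at most $\frac d2+g+1$.
 \item There is a representation with $m\leq8g$ in which $A$ has size at most $\frac d2+3g+1$.
 \item For $d\geq d_0$ we have $\size(K)\geq\frac d2+1$.
\end{enumerate}
\end{thm}

So in large degree one representation has both the right number of variables, up to a constant factor, and the right size, up to a term $O(g)$. We do not determine the exact value of $\aux(K)$ for $g\geq2$, and for $g=1$ the result of \cite{KZ} is sharper than our upper bounds.

Earlier size bounds were obtained in genus one \cite{Sch11,KS,KZ}. Scheiderer \cite{Sch24} showed that blocks of size $\lfloor\frac n2\rfloor+1$ suffice for every curve, with no bound on their number. Kummer and Sinn \cite{KS} constructed hyperbolic lifts for single ovals of $M$-curves. Agostini, Kummer and Park \cite{AKP} showed that in suitable embeddings the convex hull of such an oval is itself a spectrahedron. Hence Theorem \ref{thm:main}(2) does not extend to single ovals. For the faces of $\Pos(X,L)$ see \cite{BBS}.

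Several ideas below come from elsewhere. The torus of line bundles behind Theorem \ref{thm:sos} is the one in Abrahamse's interpolation theorem \cite{Abr}. The function in Proposition \ref{prop:h} is a variant of the circle maps of Ahlfors \cite{Ahl} and Gabard \cite{Gab}. Its use through the trace form goes back to Hermite; compare \cite{KSh}.

\section{Preliminaries}

\subsection{Notation}
A divisor on $X$ is a divisor on $X_\C$ that is invariant under complex conjugation. For such a divisor $D$ we put
\begin{equation*}
 H^0(D)=\{f\in\R(X)\mid \divv(f)+D\geq0\}\cup\{0\},
\end{equation*}
and we write $h^0(D)$ for its dimension. For any divisor $\Theta$ on $X_\C$, the corresponding subspace of $\C(X)$ is $H^0_\C(\Theta)$. For $u\in\C(X)$ let $\bar u(z)=\overline{u(\bar z)}$. Then $u\bar u$ lies in $\R(X)$ and equals $|u|^2$ on $X(\R)$. The number of connected components of $X(\R)$ is $s$, and $s\leq g+1$ by Harnack's inequality.

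\subsection{Non-negative functions}
A rational function is \emph{non-negative} if it is so at each real point where it is defined. For $L=\cO_X(D)$ the cone $\Pos(X,L)$ consists of the non-negative elements of $H^0(2D)$. We use three known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
 \item \textup{(Witt \cite{Wit})} Every non-negative $f\in\R(X)$ equals $u\bar u$ for some $u\in\C(X)$.
 \item \textup{(Hanselka; see \cite[Proposition 2.2]{KZ})} Every divisor on $X$ without real points is of the form $2D+\divv(\rho)$ with $\rho$ non-negative.
 \item \textup{(Scheiderer \cite[Corollary 2.10]{Sch00})} There is a number $\nu$ such that every divisor on $X$ of degree at least $\nu$ is linearly equivalent to a sum of real points, not necessarily distinct.
\end{enumerate}
\end{thm}

In the situation of Theorem \ref{thm:main} we apply (2) to the divisor $X\cap H$. Multiplication by $\rho$ then identifies the affine linear functions on $\R^n$ with $H^0(2D)$, where $\deg(D)=\frac d2$, and it preserves signs. Therefore $\Pos(X,\cO_X(D))^\vee$ is the cone $\widehat K$ over $K$. Multiplying by a square, we may replace $D$ by any linearly equivalent divisor.

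Let $\cA$ be the group of divisors $C$ on $X_\C$ with $C+\bar C=0$, and let $\T$ be its image in $\Pic^0(X_\C)$. Every $C\in\cA$ can be written as $\Theta-\bar\Theta$. By adding a multiple of a real point we can give $\Theta$ any degree. Hence $\T$ is the image of the endomorphism $\eta\mapsto\eta-\bar\eta$ of $\Pic^0(X_\C)$, and so it is a compact group.

\begin{lem}\label{lem:norm}
Let $\Theta$ be a divisor on $X_\C$ and let $0\neq f\in H^0(\Theta+\bar\Theta)$ be non-negative. Write $\divv(f)+\Theta+\bar\Theta=E+\bar E$ with $E$ effective. Then there are $C\in\cA$ and $u\in\C(X)$ with
\begin{equation*}
 f=u\bar u\qquad\text{and}\qquad\divv(u)+\Theta+C=E.
\end{equation*}
Moreover, $C$ may be replaced by any linearly equivalent element of $\cA$.
\end{lem}

\begin{proof}
Such an $E$ exists because $f$ has even order at real points. Take $u$ from Witt's theorem and put $C=E-\Theta-\divv(u)$. If $C+\divv(\psi)$ also lies in $\cA$, then $\psi\bar\psi$ is a positive constant. We scale it to $1$ and replace $u$ by $u/\psi$.
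\end{proof}

\begin{lem}\label{lem:real}
Let $D$ be a divisor on $X$ of degree $j\geq g+\max\{\nu,g+1\}$ and let $Z\subseteq X(\R)$ be finite. Then $D$ is linearly equivalent to a sum of $j$ distinct points of $X(\R)\smallsetminus Z$.
\end{lem}

\begin{proof}
Fix a non-special sum $B$ of $g$ distinct real points, and write $D\sim B+y_1+\cdots+y_{j-g}$ with real points $y_i$. The Abel--Jacobi map is a local isomorphism at $B$ and commutes with conjugation. So every tuple of real points close to $(y_1,\ldots,y_{j-g})$ is completed to a member of $|D|$ by $g$ real points close to $B$. Each member arises from only finitely many tuples. Hence the sums of real points form a semi-algebraic subset of dimension $j-g$ in $|D|\cong\pp^{j-g}$, which is Zariski dense. As $|D|$ is base point free, its general member is reduced and avoids $Z$.
\end{proof}

\subsection{A function with real fibers}
The Hobby--Rice theorem \cite{HR}, a consequence of the Borsuk--Ulam theorem, says the following. For any $r$ integrable real functions on an interval, there is a function with values $\pm1$ and at most $r$ sign changes that is orthogonal to all of them. Together with Abel's theorem it produces the function needed for Theorem \ref{thm:size}.

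\begin{prop}\label{prop:h}
There is $h\in\R(X)$ of degree $k\leq g+s+1$ such that the preimage of $[0,\infty]$ in $X(\C)$ is $X(\R)$. It is unramified over $(0,\infty)$, and $\divv(h)=2A-2B$, where $A$ and $B$ are disjoint sums of $\frac k2$ distinct real points.
\end{prop}

\begin{proof}
Parametrize $X(\R)$ by $[0,s]$, running once through the $i$th component on $[i-1,i]$. Apply the Hobby--Rice theorem to $g+1$ functions: the densities of a basis of real holomorphic differentials, and the indicator function of $[0,1]$. We use the resulting signs to orient the pieces of $X(\R)$. This gives a $1$-chain $c$ with support $X(\R)$ such that $\int_c\omega=0$ for every holomorphic differential $\omega$.

Let $k$ be the number of points at which the orientation reverses. Each of them is a sign change or the base point of a component, so $k\leq g+1+s$. The indicator function forces $k>0$. On each component these points are alternately sinks and sources. Thus $\partial c=2A-2B$, where $A$ is the sum of the sinks and $B$ the sum of the sources. By Abel's theorem $\partial c=\divv(h)$ for a function $h$ of degree $k$. After scaling, $h$ is real.

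We claim that $h$ has the same sign on all components of $X(\R)$. Let $c'$ be the preimage under $h$ of a ray from $\infty$ to $0$. Then $\partial c'=\partial c$. Also $\int_{c'}\omega=0$ for holomorphic $\omega$, because the trace of $\omega$ is a holomorphic differential on $\pp^1$. So the cycle $c-c'$ has no periods and is homologous to zero. It follows that for a loop $\Gamma$ avoiding $A+B$, the intersection number $\Gamma\cdot c$ equals $\Gamma\cdot c'$. Up to sign, this is the winding number of $h$ along $\Gamma$.

Now let $p,q$ be distinct real points outside $A+B$. Join them by a path $\alpha$ that avoids $A+B$ and is transversal to $X(\R)$, and let $\Gamma$ be $\alpha$ followed by the reverse of $\bar\alpha$. This loop crosses $X(\R)$ once at $p$ and once at $q$, and its other crossings come in pairs. Hence the winding number of $h$ along $\Gamma$ is even. Since $h$ is real, its argument changes by the same amount along the two halves of $\Gamma$. That amount is therefore a multiple of $2\pi$, so $h(p)$ and $h(q)$ have the same sign.

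We may thus assume that $h$ is non-negative. The real locus contains $k$ arcs with disjoint interiors, each joining a pole to a zero. They provide $k$ distinct preimages of every $t\in(0,\infty)$. Since $\deg(h)=k$, there are no others.
\end{proof}

\subsection{Spectrahedra and rigidly convex sets}\label{sec:convex}
A form $p$ on $\R^{N+1}$ is \emph{hyperbolic} with respect to $e$ if $p(e)\neq0$ and $p(te-x)$ has only real roots for every real $x$. Its \emph{hyperbolicity cone} $Q$ consists of those $x$ for which all these roots are non-negative. If $e_0=1$, then the slice $\{x_0=1\}$ of $Q$ is a \emph{rigidly convex set} in $\R^N$. After multiplying $p$ by $x_0$, we may assume that $Q$ is the closed cone over this slice. A spectrahedron is rigidly convex inside its affine hull.

The only property of $Q$ we need, apart from its being semi-algebraic, is the following error bound.

\begin{thm}[Louren\c co--Roshchina--Saunderson \cite{LRS}]\label{thm:amenable}
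For every face $F$ of a hyperbolicity cone $Q$ there is $\kappa>0$ such that $\dist(x,F)\leq\kappa\dist(x,Q)$ for all $x\in\spn(F)$.
\end{thm}

For a spectrahedral cone $Q=\{A\succeq0\}$ this is elementary. Let $e$ be a relative interior point of $F$. If $x\in\spn(F)$ has distance $\epsilon$ from $Q$, then $A(x)$ vanishes on the kernel of $A(e)$, and its eigenvalues are at least $-O(\epsilon)$. Hence $x+O(\epsilon)e\in F$.

Our upper bounds use the standard duality between sums of squares and moment matrices, in the following form.

\begin{lem}\label{lem:dual}
Let $V\subseteq W$ and $U_1,\ldots,U_r$ be finite-dimensional real vector spaces, and let $\beta_i\colon U_i\times U_i\to W$ be symmetric bilinear maps. Let $\Sigma\subseteq W$ be the convex cone generated by all $\beta_i(u,u)$. Then $(V\cap\Sigma)^\vee\subseteq V^\vee$ is the image under restriction of a spectrahedral cone in $W^\vee$, given by $r$ blocks of sizes at most $\dim(U_i)$.
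\end{lem}

\begin{proof}
The cone $\Sigma$ is the image of the cone of $r$-tuples of positive semi-definite Gram matrices. Consider the smallest face of the latter that contains all tuples mapping into $V$. It consists of the tuples supported on certain subspaces $U_i'\subseteq U_i$. Its image $\Sigma'$ satisfies $V\cap\Sigma'=V\cap\Sigma$, and $V$ meets the relative interior of $\Sigma'$. By \cite[Corollary 16.4.2]{Roc}, every linear form on $V$ that is non-negative on $V\cap\Sigma'$ extends to some $\ell\in W^\vee$ that is non-negative on $\Sigma'$. This last condition says that each $\ell\circ\beta_i$ is positive semi-definite on $U_i'$.
\end{proof}

If $V\cap\Sigma$ is the cone of affine linear functions that are non-negative on $K$, then the lemma gives a representation \eqref{eq:lift} with $m=\dim(W/V)$.

\section{Proofs and examples}

We begin with the lower bounds. Put $d_0=2\max\{g+\nu,\,2g+1,\,6g-5\}$.

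\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $d\geq d_0$ and $j=\frac d2$. Then $n=d-g$, so we must show $N\geq d-1$. We may assume $g\geq2$. After homogenizing, we have a hyperbolicity cone $Q\subseteq\R^{N+1}$ and a linear map $\pi$ with $\pi(Q)=\widehat K$.

\emph{Step 1: a face with $j$ vertices.} Choose a semi-algebraic map $X(\R)\to Q$ that lifts the inclusion $X(\R)\subseteq K\subseteq\widehat K$. It is analytic outside a finite set $Z$. By Lemma \ref{lem:real} we may assume that $D=z_1+\cdots+z_j$ with distinct real points $z_i\notin Z$. Let $V=H^0(2D)$, so that $\widehat K\subseteq V^\vee$. In a real local parameter $t$ at $z_i$, expand $f\in V$ as
\begin{equation*}
 f=\alpha_i(f)\,t^{-2}+\beta_i(f)\,t^{-1}+\cdots.
\end{equation*}
The linear form $\gamma_i(t)\colon f\mapsto t^2f(t)$ spans the ray of $\widehat K$ through the point with parameter $t$. We have $\gamma_i(0)=\alpha_i$ and $\gamma_i'(0)=\beta_i$. Rescaling the chosen lift, we obtain analytic arcs $\tilde\gamma_i(t)\in Q$, defined for small $t$, with $\pi\circ\tilde\gamma_i=\gamma_i$.

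The constant $1\in V$ takes the value $t^2$ on $\gamma_i(t)$, and it is positive on the rays through all real points other than the $z_i$. So it exposes the face $F$ of $\widehat K$ generated by $\alpha_1,\ldots,\alpha_j$. These forms are linearly independent because $D$ is non-special. Let $\tilde F=Q\cap\pi^{-1}(F)$. This is a face of $Q$ of dimension at least $j$.

\emph{Step 2: relations among the lifted tangents.} Let
\begin{equation*}
 \cR=\Bigl\{c\in\R^j\Bigm|\sum_i c_i\tilde\gamma_i'(0)\in\spn(\tilde F)\Bigr\}.
\end{equation*}
The face $\tilde F$ and the vectors $\tilde\gamma_i'(0)$ span a space of dimension at least $2j-\dim(\cR)$. This space lies in the hyperplane $\pi^{-1}(1^\perp)$ of $\R^{N+1}$. Hence
\begin{equation}\label{eq:count}
 N\geq d-\dim(\cR).
\end{equation}
For $c\in\cR$ the form $\sum c_i\beta_i$ lies in $\spn(F)$. So there is a unique $a\in\R^j$ with
\begin{equation*}
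 \sum_i\,(c_i\beta_i+a_i\alpha_i)=0\quad\text{on }V.
\end{equation*}
By Serre duality, every linear relation among the principal parts of the elements of $H^0(2D)$ is the residue theorem for a holomorphic differential. Thus there is a holomorphic differential $\omega_c$ with
\begin{equation*}
 \omega_c=(c_i+a_it+\cdots)\,dt\quad\text{at }z_i\qquad(i=1,\ldots,j).
\end{equation*}
It is unique because $2j>2g-2$. The map $c\mapsto\omega_c$ is linear and injective.

\emph{Step 3: if $c\in\cR$ and $c_l=0$, then $a_l=0$.} Put $q=\sum_{i\neq l}\tilde\gamma_i(0)$ and $v=\sum_i c_i\tilde\gamma_i'(0)$. Since $c_l=0$, for small $t$ we have
\begin{equation*}
 q+tv+O(t^2)=\sum_{i\neq l}\tilde\gamma_i(c_it)\in Q.
\end{equation*}
The point $q+tv$ lies in $\spn(\tilde F)$. By Theorem \ref{thm:amenable} its distance from $\tilde F$ is $O(t^2)$. Therefore
\begin{equation*}
 \pi(q+tv)=\sum_{i\neq l}\alpha_i-t\sum_i a_i\alpha_i
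\end{equation*}
has distance $O(t^2)$ from the simplicial cone $F$. Its coefficient of $\alpha_l$ is $-ta_l$. This must be at least $-O(t^2)$ for both signs of $t$, so $a_l=0$.

\emph{Step 4: $\dim(\cR)\leq1$.} Suppose that $c,c'\in\cR$ are linearly independent. For each $l$, some non-trivial combination of $\omega_c$ and $\omega_{c'}$ vanishes at $z_l$. By Step 3 it vanishes there to order at least two. So the Wronskian of $\omega_c$ and $\omega_{c'}$ vanishes at all of $z_1,\ldots,z_j$. But it is a non-zero section of the third power of the canonical bundle, which has degree $6g-6<j$. This is a contradiction, and \eqref{eq:count} gives $N\geq d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(3)]
Step 1, which is valid in every genus, shows that $K$ has a proper face that is a simplex with $j=\frac d2$ vertices. Hence there is a strictly increasing chain of $j+1$ non-empty faces of $K$. As in \cite{GPT}, we pass to their preimages in the spectrahedron of \eqref{eq:lift}. The rank of $A$ at relative interior points increases strictly along this chain. The first rank is not zero: if $A$ vanished at a point, the spectrahedron would be a cone with that apex, and its compact image $K$ would be a point. So $A$ has size at least $j+1$.
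\end{proof}

We turn to the upper bound. By Lemma \ref{lem:norm}, every non-negative section is the norm of a section of a twist of $L$ by some element of $\T$. The idea is to move from this twist into a fixed finite set of twists, by multiplying with a suitable decomposition of the constant $1$.

\begin{proof}[Proof of Theorem \ref{thm:sos}]
Choose a non-special effective divisor $G$ of degree $g$ on $X_\C$ that is disjoint from $\bar G$, and put $\Delta=G+\bar G$. The space $H^0(\Delta)$ has dimension $g+1$. If $q\in H^0(\Delta)$ is close to $1$, then $q$ is positive on $X(\R)$ and $\divv(q)+\Delta=E+\bar E$ with $E$ close to $G$. In particular $E$ is non-special. Choose a basis $q_0,\ldots,q_g$ of $H^0(\Delta)$ consisting of such elements, with average $1$, and let $E_0,\ldots,E_g$ be the corresponding divisors. By Lemma \ref{lem:norm}, the classes $\chi_i=[E_i-G]$ lie in $\T$.

The Abel--Jacobi map on the $g$th symmetric power of $X_\C$ is a local isomorphism at $E_i$. So if the class of $C\in\cA$ is close to $\chi_i$, there is $w\in H^0_\C(G+C)$ such that $\divv(w)+G+C$ is close to $E_i$. Then $w\bar w$ is a non-negative element of $H^0(\Delta)$ whose zero divisor is close to that of $q_i$. After scaling $w$, it is close to $q_i$. Now $1$ is a positive combination of any basis that is close enough to $q_0,\ldots,q_g$. Hence there is a neighborhood $O$ of $0$ in $\T$ with the following property:
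\begin{itemize}
 \item[($*$)] If $C_0,\ldots,C_g\in\cA$ satisfy $[C_i]\in\chi_i+O$, then there are $w_i\in H^0_\C(G+C_i)$ with $w_0\bar w_0+\cdots+w_g\bar w_g=1$.
\end{itemize}
Since $\T$ is compact, there is a finite set $\Lambda\subseteq\cA$ whose image in $\T$ meets every translate of $O$.

Let $L=\cO_X(D)$ and $0\neq f\in\Pos(X,L)$. By Lemma \ref{lem:norm} we have $f=u\bar u$ with $u\in H^0_\C(D+C)$ for some $C\in\cA$. Choose $\lambda_i\in\Lambda$ with $[\lambda_i]\in[C]+\chi_i+O$, and apply ($*$) to $C_i=\lambda_i-C$. We obtain
\begin{equation}\label{eq:hermitian}
 f=\sum_{i=0}^g(uw_i)\overline{(uw_i)},\qquad uw_i\in H^0_\C(D+G+\lambda_i).
\end{equation}

Let $\cG$ be the direct sum over $\lambda\in\Lambda$ of the push-forwards of $\cO_{X_\C}(G+\lambda)$ to $X$. Define $\varphi$ by $w\otimes w'\mapsto\frac12(w\bar w'+\bar ww')$ on each summand, and by zero between different summands. Because $\lambda+\bar\lambda=0$, this morphism takes values in $\cO_X(\Delta)$. It is positive semi-definite and does not depend on $L$. Equation \eqref{eq:hermitian} is the required representation of $f$. Conversely, every function with such a representation is non-negative.
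\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Apply Lemma \ref{lem:dual} to $V=H^0(2D)$, $W=H^0(2D+\Delta)$ and the bilinear map induced by $\varphi$ on the global sections of $\cO_X(D)\otimes\cG$. By Theorem \ref{thm:sos} we have $V\cap\Sigma=\Pos(X,\cO_X(D))$. Finally, $\dim(W/V)\leq\deg(\Delta)=2g$.
\end{proof}

For the remaining proofs let $h$, $k$, $A$ and $B$ be as in Proposition \ref{prop:h}, and put $T=A-B$. Then $\divv(h)=2T$, so $T$ is a positive $2$-torsion point in the sense of \cite{KZ}. The ramification divisor of $h$ is $A+B+\Delta_h$, where $\Delta_h$ has no real points. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:degree}
 \deg(\Delta_h)=2g-2+k\leq 3g+s-1\leq4g.
\end{equation}

\begin{prop}\label{prop:trace}
Let $E$ be a divisor on $X$ and let $f\in H^0(2E-\Delta_h)$ be non-negative. Then
\begin{equation*}
 f=\sum_i u_i^2+h\sum_i v_i^2\qquad\text{with }u_i\in H^0(E)\text{ and }v_i\in H^0(E+T).
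\end{equation*}
\end{prop}

\begin{proof}
Let $I$ be the set of $u\in\R(X)$ with $\divv(u)\geq-E-A$ away from $B$. This is a free $\R[h]$-module of rank $k$. Let $w=(w_1,\ldots,w_k)^t$ be a basis, and let $w_1^*,\ldots,w_k^*$ be the dual basis with respect to the trace $\Tr\colon\R(X)\to\R(h)$. Away from $B$ the different is $A+\Delta_h$, so there we have $\divv(w_i^*)\geq E-\Delta_h$ and hence $\divv(fw_i^*w_l^*)\geq-\Delta_h$. It follows that the symmetric matrix
\begin{equation*}
 M=\bigl(\Tr(fw_i^*w_l^*)\bigr)_{i,l}
\end{equation*}
has entries in $\R[h]$. We have $\sum_l M_{il}w_l=fw_i^*$ and $\sum_i w_iw_i^*=1$. Therefore $f=w^tMw$.

For $b\in\R^k$ put $y=\sum b_iw_i^*$. For all but finitely many $t>0$ we have
\begin{equation*}
 b^tM(t)b=\sum_{h(z)=t}f(z)\,y(z)^2\geq0,
\end{equation*}
because every point of the fiber is real. So $M(t^2)$ is positive semi-definite on $\R$. Every such matrix polynomial is of the form $S(t)^tS(t)$ for a rectangular real matrix polynomial $S$, see \cite{Djo}. Writing $S(t)=S_0(t^2)+tS_1(t^2)$ and comparing even parts, we get $M=S_0^tS_0+hS_1^tS_1$. Thus $f=\sum u_i^2+h\sum v_i^2$ with $u_i,v_i\in I$.

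It remains to check the poles. At a non-real point the required bounds hold by the definition of $I$. Near a real point $z$, each summand lies between $0$ and $f$. So $\ord_z(u_i^2)$ and $\ord_z(hv_i^2)$ are at least $\ord_z(f)$, which gives the bounds at $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(1) and (2)]
By Theorem \ref{thm:known}(2) we can write $\Delta_h=2D'+\divv(\rho)$ with $\rho$ non-negative. Put $E=D+D'$. Multiplication by $\rho$ identifies $H^0(2D)$ with $V=H^0(2E-\Delta_h)$ and preserves signs. By \eqref{eq:degree}, the divisors $E$ and $E+T$ have degree at most $\frac d2+2g$. A divisor of degree $e$ has $h^0\leq\max\{e+1-g,g\}$. Hence $h^0(E)$ and $h^0(E+T)$ are at most $\frac d2+g+1$.

For (1), apply Lemma \ref{lem:dual} to $W=H^0(2E)$ with the maps $(u,u')\mapsto uu'$ on $H^0(E)$ and $(v,v')\mapsto hvv'$ on $H^0(E+T)$. By Proposition \ref{prop:trace}, $V\cap\Sigma$ is the cone of non-negative elements of $V$. Moreover $\dim(W/V)\leq\deg(\Delta_h)\leq4g$.

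For (2) we merge the two blocks. Every divisor of degree $g$ on $X_\C$ is equivalent to an effective one. So every class in $\T$ is represented by $G-\bar G$ with $G$ effective of degree $g$. Real points cancel in this difference, so we may delete them from $G$. Lemma \ref{lem:norm} with $\Theta=-T$ now gives
\begin{equation*}
 h=\psi\bar\psi,\qquad \divv(\psi)=T-G+\bar G,\qquad\deg(G)\leq g.
\end{equation*}
For $v\in H^0(E+T)$ we have $\psi v\in H^0_\C(E+G)$. Thus $hv^2$ is the sum of the squares of the real and imaginary parts of $\psi v$, and both lie in $U=H^0(E+G+\bar G)$. Since $U$ also contains $H^0(E)$, every non-negative element of $V$ is a sum of squares from $U$. We have $\dim(U)\leq\frac d2+3g+1$, and $V$ has codimension at most $8g$ in $W=H^0(2E+2G+2\bar G)$. Lemma \ref{lem:dual} finishes the proof.
\end{proof}

\begin{ex}
Let $X$ be the hyperelliptic curve $y^2=(1-x^2)q(x)$, where $q$ is square-free of degree $2g$ and positive on $\R$. The function $h=\frac{1+x}{1-x}$ has the properties of Proposition \ref{prop:h} with $k=2$. The divisor $\Delta_h$ consists of the $2g$ points with $q(x)=0$. For these curves the second construction therefore attains the bound $m\leq2g$ of Theorem \ref{thm:main}, with only two blocks. For $d\geq2g-2$ each block has size at most $\frac d2+1$, for every choice of $q$. Denominators matter here: without them, the degrees in sum of squares representations are unbounded as the curve varies, already in genus one \cite{Sch11}.
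\end{ex}

\begin{ex}
Let $X$ be the quartic $x^4+y^4=1$, which has genus three. The map $(x,y)\mapsto(x^2,y^2)$ has degree four onto a circle, and $X(\R)$ is the full preimage of a quarter of that circle. A stereographic projection gives
\begin{equation*}
 h=\frac{y^2}{1+x^2-y^2}.
\end{equation*}
Here $k=4$, and $\Delta_h$ consists of $(\pm i,0)$, $(0,\pm i)$ and the four points at infinity. So the truncated moment problem on this curve is solved in every even degree by two linear matrix inequalities with at most eight additional unknowns. Theorem \ref{thm:main} says that six unknowns suffice with more inequalities, and that in large degree one unknown does not.
\end{ex}

\begin{rem}
The upper bounds extend to singular curves. Let $Y\subseteq\pp^n$ be an integral curve of degree $d$ and arithmetic genus $p$, with dense real points and with no real point on $H$. Let $X$ be its normalization, and let $\iota\leq p-g$ be the number of isolated points of $Y(\R)$. Our constructions do not use very ampleness, so they apply to the pull-back of $\cO_Y(1)$ to $X$. We restrict the resulting dual cone to the affine linear functions on $\R^n$ and add one ray for each isolated point. The convex hull $K$ of $Y(\R)$ then satisfies
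\begin{equation*}
 \size(K)\leq\tfrac d2+3g+1+\iota.
\end{equation*}
If $Y$ is embedded by a complete linear system, then these functions have codimension at most $p-g$ among the sections on $X$. In that case $\aux(K)\leq2g+(p-g)+\iota\leq2p$.
\end{rem}

\begin{rem}
The threshold $d_0$ depends on $X$ only through $g$ and the number $\nu$ of Theorem \ref{thm:known}(3). If $X(\R)$ has at least $g$ components and $g\geq2$, then one can take $\nu=2g-1$ by \cite{Hui}. For these curves the lower bounds hold for all $d\geq12g$.
\end{rem}

\end{document}
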